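# The Bobylev–Pulvirenti–Saffirio consistency theorem by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobylev, Pulvirenti and Saffirio proved that, in the weak-coupling limit, the first iterate of their form of the BBGKY hierarchy converges to the first iterate of the Landau hierarchy. We give a short proof that treats all marginals at once. The collision flux is the integral of a single difference quotient. The chain rule gives its pointwise limit, and one elementary inequality gives an integrable majorant. No cutoff in the relative velocity and no estimate of the measure of multiple collisions is needed. The proof also covers $C^1$ data with polynomial decay and potentials of infinite range.

## 1. The theorem

### Setting

Let $\phi$ be a radial potential on $\mathbb R^3$, let $F=-\nabla\phi$, and let $N\varepsilon^3=1$. Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $z_k=(x_k,v_k)$. For $Z=(X,V)\in\mathbb R^{3n}\times\mathbb R^{3n}$, let $Z(t)$ be the solution of

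$$
\dot x_k=v_k,\qquad \dot v_k=\frac1{\sqrt\varepsilon}\sum_{l\ne k}F\Big(\frac{x_k-x_l}{\varepsilon}\Big),\qquad 1\le k\le n, \tag{1}
$$

with $Z(0)=Z$. The interacting and free evolutions are

$$
U_n(t)h(Z)=h(Z(-t)),\qquad S(t)h(X,V)=h(X-tV,V).
$$

The operators of the BBGKY hierarchy are

$$
T_nh=-\sum_{k<l}F\Big(\frac{x_k-x_l}{\varepsilon}\Big)\cdot(\nabla_{v_k}-\nabla_{v_l})h,
\qquad
\mathcal C_{j+1}h=-\sum_{i=1}^j\operatorname{div}_{v_i}\int F\Big(\frac{x_i-x_{j+1}}{\varepsilon}\Big)h\,dz_{j+1}.
$$

Given a one-particle datum $f_0$, put $f_t=S(t)f_0$. The first iterate studied in [1], for the factorized data $f_0^{\otimes j}$, is

$$
\tilde\gamma_j^N(t)=\frac1{\sqrt\varepsilon}\int_0^tU_j(t-\sigma)\,T_jf_\sigma^{\otimes j}\,d\sigma, \tag{2}
$$

$$
\tilde g_j^N(t)=f_t^{\otimes j}+\frac{N-j}{\sqrt\varepsilon}\int_0^tS(t-\tau)\,\mathcal C_{j+1}\big[f_\tau^{\otimes(j+1)}+\tilde\gamma_{j+1}^N(\tau)\big]\,d\tau. \tag{3}
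$$

The Landau operator is

$$
Q_L(f,f)(x,v)=\operatorname{div}_v\int a(v-v_*)(\nabla_v-\nabla_{v_*})\big[f(x,v)f(x,v_*)\big]\,dv_*,
$$

$$
a(w)=\frac A{|w|}\Big(\mathrm{Id}-\frac{w\otimes w}{|w|^2}\Big),\qquad A=\frac1{8\pi}\int_0^\infty\rho^3\,\hat\phi(\rho)^2\,d\rho .
$$

Here the real function $\hat\phi$ is defined by

$$
\hat F(\zeta)=\int F(x)e^{-\mathrm i\zeta\cdot x}dx=-\mathrm i\,\zeta\,\hat\phi(|\zeta|).
$$

It is the usual Fourier transform when $\phi$ is integrable. Divergences are taken in the sense of distributions. Under the hypotheses of [1] they may equally be written under the integral sign, as is done there.

**Theorem.** *Assume the following.*

- **(H1)** *$\phi\in C^2(\mathbb R^3)$ is radial, $\phi$ and $D^2\phi$ are bounded, and $|F(x)|\le C\langle x\rangle^{-q}$ for some $q>7/2$.*
- **(H2)** *$f_0\in C^1(\mathbb R^6)$, and $|f_0|+|\nabla_{x,v}f_0|\le C\langle v\rangle^{-p}$ for some $p>3$.*

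*Then for every $j\ge1$ and $t\ge0$, as $N\to\infty$, we have $\tilde\gamma_j^N(t)\to0$ in $L^1_{\rm loc}(\mathbb R^{6j})$, and*

$$
\tilde g_j^N(t)\longrightarrow f_t^{\otimes j}+\sum_{i=1}^j\Big(\prod_{k\ne i}f_t(z_k)\Big)\int_0^t\big[S(t-\tau)Q_L(f_\tau,f_\tau)\big](z_i)\,d\tau \tag{4}
$$

*in $\mathcal D'(\mathbb R^{6j})$. Both limits are uniform for bounded $t$.*

### Previous results

Bobylev, Pulvirenti and Saffirio [1] proved both limits in $\mathcal D'$. They assume that $\phi\in C^2$ is radial and supported in the unit ball, and that $f_0\in C^3_0$ is a probability density whose derivatives of order $0,1,2$ are bounded by $Ce^{-b|v|^2}$. Their Theorem 1 (consistency) is the case $j=1$, and their Theorem 2 (propagation of chaos) is the case of general $j$. Their hypotheses imply (H1) and (H2), so the theorem above contains both.

I know of no proof other than the original one. Later work concerns different statements:

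- Velázquez and Winter [2] and Winter [3] derive the homogeneous Landau equation from a truncated hierarchy, for short times and near a Maxwellian. That model does not contain the interacting flow $U_n$.
- Duerinckx [4] and Duerinckx and Saint-Raymond [5] prove consistency results for the Lenard–Balescu equation in the mean-field scaling.
- Bodineau and Le Bris [6] derive the linear Landau equation for a tagged particle in a free gas in dimension at least four.

See [7] for background. Like [1], this paper concerns only the first iterate (3), and makes no claim about the true marginals.

### What is new

For $j=1$, the proof in [1] separates the mean-field term from the memory term and removes relative velocities below a multiple of $\varepsilon^{1/4}$. It then estimates two further errors, one from straightening the trajectory and one from freezing the smooth factors during a collision. For $j\ge2$, a second argument expands $\tilde\gamma^N_{j+1}$ over pairs and partitions phase space according to the first additional pair to interact. It estimates each piece geometrically, and then returns to the two-body analysis.

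Here these steps are replaced by one application of dominated convergence. Two observations make this possible.

1. The whole collision term is the divergence of an integral of one difference quotient of $f_0^{\otimes(j+1)}$.
2. For any number of particles, and whatever collisions occur, this quotient has an $\varepsilon$-independent majorant whose only singularities are $|v_k-v_l|^{-2}$. These are locally integrable in dimension three.

The limit then has to be computed only at a fixed generic point, where a single pair interacts. The weaker hypotheses come at no extra cost. The threshold $7/2$ in (H1) is optimal (Section 3).

Several ingredients are taken from [1]: the identity (5), the use of $\int F=0$ and of energy conservation, and the classical formula in Lemma 4. Lemma 1 adapts the two-body crossing argument of [1, Lemma 3] to $n$ bodies, in a form with no threshold on the relative velocities. Discarding a null set of configurations by dominated convergence is familiar from Lanford's theorem [8]. Everything needed is proved below.

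## 2. Proof

Fix $t_*>0$, and let $0\le\tau\le t\le t_*$. Constants $C$ depend only on $\phi$, $f_0$, $p$, $q$, $t_*$ and the fixed number $n$ of particles in (1).

### Step 1. One difference quotient

Since $F$ is odd, (1) gives

$$
\frac d{d\sigma}\,f_\sigma^{\otimes n}(Z(\sigma-\tau))=-\frac1{\sqrt\varepsilon}\,\big(T_nf_\sigma^{\otimes n}\big)(Z(\sigma-\tau)).
$$

Integrating over $\sigma\in[0,\tau]$, we obtain

$$
\tilde\gamma_n^N(\tau)=U_n(\tau)f_0^{\otimes n}-f_\tau^{\otimes n}. \tag{5}
$$

Thus the bracket in (3) equals $U_n(\tau)f_0^{\otimes n}$, with $n=j+1$.

In the $i$-th term of $\mathcal C_n$, write the position of particle $n$ as $x_i-\varepsilon r$. Put

$$
X^\varepsilon=(x_1,\dots,x_j,\,x_i-\varepsilon r),\qquad X^0=(x_1,\dots,x_j,\,x_i),\qquad V=(v_1,\dots,v_n),
$$

and define

$$
D_\varepsilon=\frac{f_\tau^{\otimes n}(X^0,V)-U_n(\tau)f_0^{\otimes n}(X^\varepsilon,V)}{\sqrt\varepsilon},
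\qquad
J_i^\varepsilon(\tau,z_1,\dots,z_j)=\iint F(r)\,D_\varepsilon\,dr\,dv_n .
$$

The first term of $D_\varepsilon$ does not depend on $r$. It contributes nothing to $J_i^\varepsilon$, because $\int F=0$. Since $(N-j)\varepsilon^3=1-j/N$, formula (3) is exactly

$$
\tilde g_j^N(t)=f_t^{\otimes j}+\Big(1-\frac jN\Big)\sum_{i=1}^j\int_0^tS(t-\tau)\operatorname{div}_{v_i}J_i^\varepsilon(\tau)\,d\tau. \tag{6}
$$

It remains to dominate $D_\varepsilon$ and to find its pointwise limit.

### Step 2. The majorant

For a trajectory of (1) with any $n\ge2$, define

$$
m=\min_{k<l}|v_k-v_l|,\qquad \Delta=\max_k\max_{0\le s\le\tau}|v_k(-s)-v_k| .
$$

We assume throughout that $m>0$, which excludes a null set of velocities.

**Lemma 1.** *For all positions and all $\varepsilon$,*

$$
\min(\Delta,\,m/4)\le C\sqrt\varepsilon/m .
$$

*Proof.* Let $\eta=\min(\Delta,m/4)$. Let $s_0\in[0,\tau]$ be the first time at which $\max_k|v_k(-s_0)-v_k|=\eta$. For $k\ne l$, set

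$$
\xi(s)=\frac{v_k-v_l}{|v_k-v_l|}\cdot\frac{x_l(-s)-x_k(-s)}{\varepsilon}.
$$

On $[0,s_0]$ we have $\xi'\ge(m-2\eta)/\varepsilon\ge m/(2\varepsilon)$. Hence

$$
\int_0^{s_0}\Big|F\Big(\frac{x_k(-s)-x_l(-s)}\varepsilon\Big)\Big|\,ds
\le C\int_0^{s_0}\langle\xi(s)\rangle^{-q}ds
\le\frac{C\varepsilon}{m}\int_{\mathbb R}\langle\xi\rangle^{-q}d\xi .
$$

Summing over $l$ and using (1) gives $\eta\le C\sqrt\varepsilon/m$. ∎

**Lemma 2.** *For all $X,X'\in\mathbb R^{3n}$,*

$$
\big|U_n(\tau)f_0^{\otimes n}(X',V)-f_\tau^{\otimes n}(X,V)\big|
\le C\Big(|X'-X|^{1/2}+\sqrt\varepsilon\,(1+m^{-2})\Big)\langle V\rangle^{-p}.
$$

*Proof.* Let $G=f_0^{\otimes n}$. Since $\prod_k\langle v_k\rangle\ge\langle V\rangle$, (H2) gives $|G|+|\nabla G|\le C\langle V\rangle^{-p}$.

The left side is $|G(P')-G(P)|$, where $P=(X-\tau V,V)$ and $P'$ is the state at time $-\tau$ of the trajectory from $(X',V)$. We claim that

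$$
|G(P')-G(P)|\le C\min(1,|P'-P|)\,\langle V\rangle^{-p}.
$$

If $|P'-P|\le1$, this is the mean value theorem. Otherwise, bound $G(P)$ and $G(P')$ separately. For $G(P')$ use $\langle V\rangle\le C\langle V(-\tau)\rangle$, which holds because $\phi$ is bounded and (1) conserves the energy

$$
\tfrac12|V|^2+\sqrt\varepsilon\sum_{k<l}\phi\big((x_k-x_l)/\varepsilon\big).
$$

To finish, note that $|P'-P|\le|X'-X|+C\Delta$ and $\min(1,|X'-X|)\le|X'-X|^{1/2}$, while Lemma 1 gives

$$
\min(1,\Delta)\le(1+4/m)\min(\Delta,m/4)\le C\sqrt\varepsilon\,(1+m^{-2}).\qquad∎
$$

Taking $X'=X$ and using (5), we get $|\tilde\gamma_j^N(t)|\le C\sqrt\varepsilon(1+m^{-2})$ for $j\ge2$. Also $\tilde\gamma_1^N=0$. Since $m^{-2}\le\sum_{k<l}|v_k-v_l|^{-2}$ is locally integrable, this proves the assertion about $\tilde\gamma^N_j$.

Taking $n=j+1$, $X'=X^\varepsilon$ and $X=X^0$, we get

$$
|F(r)D_\varepsilon|\le C\,\langle r\rangle^{\frac12-q}\,\langle v_n\rangle^{-p}\Big(1+\sum_{k<l}|v_k-v_l|^{-2}\Big). \tag{7}
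$$

The right side is integrable over $\tau\in[0,t_*]$, $(r,v_n)\in\mathbb R^6$, and $(z_1,\dots,z_j)$ in any ball $\Omega\subset\mathbb R^{6j}$. Indeed, in the term $(k,l)$ we have $k\le j$, so $v_k$ ranges over a bounded set. The integral in $v_k$ is then bounded uniformly in $v_l$. The remaining integrals converge because $q-\frac12>3$ and $p>3$.

### Step 3. The pointwise limit

Let $n=j+1$ and $w=v_i-v_n$, and put

$$
\kappa(r,w)=\int_0^\infty F(r-\sigma w)\,d\sigma .
$$

**Lemma 3.** *For almost every $(z_1,\dots,z_j,v_n)$, every $r$ and every $\tau>0$,*

$$
D_\varepsilon\longrightarrow\kappa(r,w)\cdot(\nabla_{v_i}-\nabla_{v_n})f_\tau^{\otimes n}(X^0,V).
$$

*Proof.* Suppose that $m>0$ and that

$$
x^0_k-x^0_l\notin\mathbb R\,(v_k-v_l)\qquad\text{for every pair }\{k,l\}\ne\{i,n\}, \tag{8}
$$

where $x_k^0$ are the components of $X^0$. For such a pair, $x_k^0-x_l^0$ is the difference of two distinct variables among $x_1,\dots,x_j$. A line in $\mathbb R^3$ has measure zero, so (8) holds almost everywhere. For $j=1$ the condition is empty.

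Fix such a point, together with $r$ and $\tau$. The symbols $O$ and $o$ may depend on these data. Consider the trajectory from $(X^\varepsilon,V)$. For small $\varepsilon$ we have $C\sqrt\varepsilon/m<m/4$, so Lemma 1 gives $\Delta=O(\sqrt\varepsilon)$. Thus $X(-s)\to X^0-sV$ uniformly on $[0,\tau]$.

By (8), every pair other than $\{i,n\}$ then stays at a distance bounded away from zero. Its contribution to the accelerations in (1) is $O(\varepsilon^{q-1/2})=o(\sqrt\varepsilon)$.

For the pair $\{i,n\}$ and $0\le\sigma\le\tau/\varepsilon$, integrating the relative velocity gives

$$
\frac{x_i(-\varepsilon\sigma)-x_n(-\varepsilon\sigma)}{\varepsilon}=r-\sigma w_\varepsilon(\sigma),\qquad |w_\varepsilon(\sigma)-w|\le2\Delta .
$$

So $F(r-\sigma w_\varepsilon(\sigma))$ tends to $F(r-\sigma w)$, and it is $O(\langle\sigma\rangle^{-q})$ uniformly once $2\Delta\le|w|/2$. Therefore, for each $s\in(0,\tau]$,

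$$
\frac{v_i-v_i(-s)}{\sqrt\varepsilon}=\int_0^{s/\varepsilon}F(r-\sigma w_\varepsilon(\sigma))\,d\sigma+o(1)\longrightarrow\kappa(r,w).
$$

The corresponding limit is $-\kappa(r,w)$ for particle $n$, and $0$ for every other particle. Let $K\in\mathbb R^{3n}$ be the vector of these limits.

The quotients $(V-V(-s))/\sqrt\varepsilon$ are uniformly bounded, since $\Delta=O(\sqrt\varepsilon)$. We may therefore integrate their limits in $s$. As $X^\varepsilon-X^0=O(\varepsilon)$, we obtain

$$
V(-\tau)=V-\sqrt\varepsilon K+o(\sqrt\varepsilon),\qquad
X(-\tau)=X^0-\tau(V-\sqrt\varepsilon K)+o(\sqrt\varepsilon).
$$

Since $f_0^{\otimes n}$ is Lipschitz, this means that

$$
U_n(\tau)f_0^{\otimes n}(X^\varepsilon,V)=f_\tau^{\otimes n}(X^0,V-\sqrt\varepsilon K)+o(\sqrt\varepsilon).
$$

Hence $D_\varepsilon\to K\cdot\nabla_Vf_\tau^{\otimes n}(X^0,V)$, which is the claim. ∎

### Step 4. The Landau matrix

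**Lemma 4.** *For $w\ne0$, we have $\int F(r)\otimes\kappa(r,w)\,dr=a(w)$.*

*Proof.* The function $F(r)\otimes F(r-\sigma w)$ is integrable on $\mathbb R^3\times\mathbb R$. Since $F$ is odd, it is invariant under $(r,\sigma)\mapsto(-r,-\sigma)$. So we may replace $\int_0^\infty d\sigma$ by $\frac12\int_{\mathbb R}d\sigma$.

Let $\omega=w/|w|$, and write $r=y+\lambda\omega$ with $y\in\omega^\perp$. Put $B(y)=\int_{\mathbb R}F(y+\lambda\omega)\,d\lambda$. Then $B$ is bounded and integrable on the plane $\omega^\perp$, and its Fourier transform is the restriction of $\hat F$ to that plane. By Plancherel's theorem,

$$
\int F\otimes\kappa\,dr=\frac1{2|w|}\int_{\omega^\perp}B\otimes B\,dy
=\frac1{8\pi^2|w|}\int_{\omega^\perp}\zeta\otimes\zeta\;\hat\phi(|\zeta|)^2\,d\zeta .
$$

In polar coordinates, the last integral equals $\pi(\mathrm{Id}-\omega\otimes\omega)\int_0^\infty\rho^3\hat\phi(\rho)^2d\rho$. ∎

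### Step 5. Conclusion

By (7), Lemmas 3 and 4, and dominated convergence,

$$
J_i^\varepsilon\longrightarrow J_i:=\int a(v_i-v_n)(\nabla_{v_i}-\nabla_{v_n})f_\tau^{\otimes n}(X^0,V)\,dv_n
\qquad\text{in }L^1([0,t_*]\times\Omega) \tag{9}
$$

for every ball $\Omega\subset\mathbb R^{6j}$.

Pair (6) with a test function $u\in C_c^\infty(\mathbb R^{6j})$. The $i$-th integral becomes

$$
-\int_0^t\!\!\int\nabla_{v_i}\big[S(\tau-t)u\big]\cdot J_i^\varepsilon(\tau)\,dz_1\cdots dz_j\,d\tau .
$$

For $0\le\tau\le t\le t_*$, the functions $\nabla_{v_i}[S(\tau-t)u]$ are uniformly bounded and supported in a fixed ball. By (9), we may pass to the limit in (6), uniformly in $t\le t_*$.

Finally, by the definition of $Q_L$,

$$
\operatorname{div}_{v_i}J_i(\tau)=Q_L(f_\tau,f_\tau)(z_i)\prod_{k\le j,\;k\ne i}f_\tau(z_k).
$$

The free flow acts on each factor separately, and $S(t-\tau)f_\tau=f_t$. This gives (4) and proves the theorem. ∎

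## 3. The threshold 7/2 is optimal

This section is not needed for the proof. We show that (4) can fail when $q=7/2$. Take $j=1$ and $\phi(x)=\langle x\rangle^{-5/2}$, and let $f_0$ be the standard Gaussian on $\mathbb R^6$. By (5),

$$
D_\varepsilon=-\frac{\tilde\gamma_2^N(\tau)(X^\varepsilon,V)}{\sqrt\varepsilon}+\frac{f_\tau^{\otimes2}(X^0,V)-f_\tau^{\otimes2}(X^\varepsilon,V)}{\sqrt\varepsilon}.
$$

The proofs of Lemmas 1–4 are valid for all $q>3$. The second term tends to zero pointwise, so the first has the limit given by Lemma 3. By Lemma 2 with $X'=X=X^\varepsilon$, the first term satisfies (7) with $\langle r\rangle^{-q}$ in place of $\langle r\rangle^{1/2-q}$. It therefore still produces the Landau flux.

Put $\varrho_\tau=\int f_\tau\,dv$. Since $\varepsilon^{-7/2}F(x/\varepsilon)=-\nabla(\varepsilon^2+|x|^2)^{-5/4}$, the contribution of the second term to $J_1^\varepsilon$ is

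$$
f_\tau\,\Big((\varepsilon^2+|\cdot|^2)^{-5/4}*\nabla\varrho_\tau\Big)\longrightarrow f_\tau\,\nabla\big(|\cdot|^{-5/2}*\varrho_\tau\big).
$$

The convergence is uniform, because the two kernels differ by $O(\sqrt\varepsilon)$ in $L^1(\mathbb R^3)$.

The function $|\cdot|^{-5/2}*\varrho_0$ is positive and vanishes at infinity, so it is not constant. Hence the $v$-divergence of the limiting flux is not identically zero at $\tau=0$. By continuity in $\tau$, a nonzero Vlasov term must be added to (4) for small $t>0$.

## References

1. A. V. Bobylev, M. Pulvirenti, C. Saffirio, *From particle systems to the Landau equation: a consistency result*, Comm. Math. Phys. 319 (2013), 683–702; arXiv:1207.5987.
2. J. J. L. Velázquez, R. Winter, *From a non-Markovian system to the Landau equation*, arXiv:1707.07544.
3. R. Winter, *Convergence to the Landau equation from the truncated BBGKY hierarchy in the weak-coupling limit*, arXiv:1905.05021.
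4. M. Duerinckx, *On the size of chaos via Glauber calculus in the classical mean-field dynamics*, arXiv:1912.01366.
5. M. Duerinckx, L. Saint-Raymond, *Lenard–Balescu correction to mean-field theory*, arXiv:1911.10151.
6. T. Bodineau, P. Le Bris, *Linear Landau equation as a limit of a tagged particle in mean field interaction with a free gas*, arXiv:2602.16440.
7. M. Pulvirenti, S. Simonella, *A brief introduction to the scaling limits and effective equations in kinetic theory*, arXiv:2005.10679.
8. O. E. Lanford III, *Time evolution of large classical systems*, in Dynamical Systems, Theory and Applications, Lecture Notes in Physics 38, Springer, 1975, 1–111.
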